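\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Effective Hamiltonian with position dependent mass to all orders in the lattice constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tight-binding chain with smoothly varying parameters is described, to any order in the lattice constant $a$, by a second order Hamiltonian whose mass depends on position but not on energy. The description is uniform over the bound states in any fixed energy window lying below the upper band edge and below the continuum. The confining profile may have any number of wells and barriers. The mass is not the inverse hopping integral but a nonlocal functional of the profile. For a single nondegenerate well we express it through an elliptic integral and give an explicit Hamiltonian with error $O(a^4)$. In such a well, no ordering gives the level spacings correctly at order $a^2$ if the mass is the inverse hopping integral. With a suitable mass, every von Roos ordering gives them to all orders, with the bare band edge as potential energy.

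Key words: tight-binding model, position dependent mass, nonparabolicity, ordering problem, semiclassical normal form
\end{abstract}

\section{Introduction}

Hamiltonians with position dependent mass are the usual description of carriers in graded crystals. Mass and momentum do not commute, so the kinetic energy can be ordered in many ways \cite{Roos}. It is natural to ask which Hamiltonian follows from a microscopic model, and how accurate it can be.

In \cite{Ein} the orderings were tested on solvable heterostructures, and in \cite{You} an effective Hamiltonian was derived to second order in gradients. Tkachuk and Voznyak \cite{TV} carried out the second order expansion for a tight-binding chain. They found a mass inverse to the hopping integral and observed that a change of ordering can be compensated by the potential energy. The same kind of continuum limit was recently used in \cite{Del}. The derivation in \cite{TV} has no error estimate and neglects the nonparabolicity of the band. Nonparabolicity is usually restored by an energy dependent mass or by fourth order terms \cite{Nel,Eke}.

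There are also rigorous results. Norm resolvent convergence for constant hopping was proved in \cite{NT}. The strongest results on higher orders that we know are those of Bal, Cazeaux, Massatt and Quinn \cite{Bal1,Bal2}. They describe wave packets to any order, in any dimension and with several bands. In their setting the packet is concentrated near one quasimomentum, the band energy there is independent of position at leading order, and each further order of accuracy brings a higher power of the momentum. For lattice potential wells, low lying states were expanded in \cite{KR}, and discrete and continuous ground state energies were compared in \cite{BWZ}.

Our tools come from one-dimensional semiclassical analysis. For a single nondegenerate well, quantization rules and normal forms are known to all orders \cite{CdV,GW}, and the recovery of a well from its periods by Abel inversion is classical \cite{LL}. Local classical normal forms near a possibly degenerate critical point, of the type used below, were obtained in \cite{MV}. These results concern one well or one critical point.

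In this paper we show that, for the chain of \cite{TV}, neither higher derivatives nor an energy dependent mass are needed at any order. We construct a positive mass and a second order Hamiltonian which reproduce all levels in a fixed energy window, and the dynamics of the corresponding states, with error $O(a^{2n+2})$ for any $n$ (Theorem 1). In contrast to \cite{TV,Bal1,Bal2}, the quasimomentum is not assumed close to a reference value, and the window may be comparable with the band width. No condition is imposed on the critical points of the band edge. We then give explicit formulas for a single well (Theorem 2) and draw the consequences for the ordering problem (Theorem 3).

\section{Effective Hamiltonian for the inhomogeneous chain to all orders}

We consider the infinite chain with sites $x_i=ia$ and Hamiltonian
\begin{equation}\label{H}
H=-\sum_i J(x_i+a/2)\bigl(|i+1\rangle\langle i|+|i\rangle\langle i+1|\bigr)+\sum_i\epsilon(x_i)|i\rangle\langle i| .
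\end{equation}
The real functions $J$ and $\epsilon$ are smooth, bounded with all derivatives and independent of $a$, and $\inf J>0$. The sign of the hopping is a convention, since $|i\rangle\to(-1)^i|i\rangle$ reverses it. The local band extends from $V=\epsilon-2J$ to $V+4J$. We fix any energy $E_*$ with
\begin{equation}\label{window}
\inf V<E_*<E_{\max}=\min\Bigl\{\inf(V+4J),\ \liminf_{|x|\to\infty}V\Bigr\}
\end{equation}
and study the levels below $E_*$. We write $\lambda_0\le\lambda_1\le\dots$ for the min--max levels of an operator. We also fix $E_*<E_1<E_2<E_3<E_{\max}$ and a smooth cutoff $0\le\theta(E)\le1$, equal to one for $E\le E_2$ and supported in $E<E_3$.

Let $\Op$ denote Weyl quantization with $\xi\to-ia\,d/dx$. For a periodic symbol $b=\sum_r b_r(x)\exp(ir\xi)$ we have
\begin{equation}\label{per}
\Op(b)\psi(x)=\sum_r b_r(x+ra/2)\,\psi(x+ra).
\end{equation}
This operator restricts to the lattice, and we denote the restriction by $\Op_L(b)$. In particular, $H=\Op_L(h)$ exactly, where
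\begin{equation}
h(x,\xi)=V(x)+4J(x)\sin^2(\xi/2).
\end{equation}

We look for an effective Hamiltonian on $L^2(\R)$ of the form
\begin{equation}\label{Hn}
H_n=-a^2\frac{d}{dx}M(x)\frac{d}{dx}-\frac{a^2}{4}M''(x)+V(x)+\sum_{j=1}^n a^{2j}U_j(x),
\end{equation}
where $M$ is the inverse mass. The first three terms are $\Op(p)$ with $p=M\xi^2+V$. If the hopping in \cite{TV} is referred to the middle of the bond, as in (\ref{H}), the Hamiltonian found there becomes $\Op(J\xi^2+V)$, up to terms containing $a^3$.

We use three standard facts \cite{DS,Zw}, with the convention $\{f,g\}=f_\xi g_x-f_xg_\xi$.

(A) The symbol of $(i/a)[\Op(f),\Op(g)]$ has an expansion $\{f,g\}+a^2\{f,g\}_3+\dots$ in even powers of $a$. Here $\{f,g\}_3$ is a constant multiple of
$f_{\xi\xi\xi}g_{xxx}-3f_{\xi\xi x}g_{xx\xi}+3f_{\xi xx}g_{x\xi\xi}-f_{xxx}g_{\xi\xi\xi}$.

(B) (Egorov's theorem.) Let $G_t\in C_0^\infty(\R^2)$ be a smooth real family with Hamiltonian flow $\phi_t$, and let $ia\,\partial_tW_t=\Op(G_t)W_t$, $W_0=1$. Let $b$ be bounded with all derivatives. Then $W_t\Op(b)W_t^*$ has a symbol of the same class, whose expansion is found by solving its equation of motion order by order. The leading term is $b\circ\phi_t^{-1}$, and all terms are supported in $\phi_t(\mathrm{supp}\,b)$.

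(C) Let $P=\Op(q+a^2w+\dots)$ be $\Op(h)$ or an operator of type (\ref{Hn}), and let $F\in C_0^\infty(\R)$. Then the symbol of $F(P)$ has an expansion with all terms supported in $q^{-1}(\mathrm{supp}\,F)$. If $q\ge E_3$ outside a compact set and $F$ is supported below $E_3$, integration of this symbol gives \cite{CdV,Gra}
\begin{equation}\label{trace}
2\pi a\,\mathrm{Tr}\,F(P)=\iint\Bigl[F(q)+a^2F'(q)w-\frac{a^2}{24}F''(q)\Delta(q)\Bigr]dx\,d\xi+O(a^4),
\end{equation}
where $\Delta(q)=q_{xx}q_{\xi\xi}-q_{x\xi}^2$.

\subsection{Effective mass}

We first construct a canonical transformation which takes $h$ to $p$. For $|\xi|<\pi$ put $\eta=2\sqrt{J}\sin(\xi/2)$. Then $h$ becomes $E=V(x)+\eta^2$, and
\begin{equation}
dx\,d\xi=\rho(x,\eta^2)\,dx\,d\eta,\qquad \rho(x,e)=\bigl(J(x)-e/4\bigr)^{-1/2}.
\end{equation}
For $p$ we put $\xi=\mu(x)\eta$ with $\mu=M^{-1/2}$. The energy is again $V+\eta^2$, and the area element is $\mu(x)\,dx\,d\eta$. So we have to remove the dependence of $\rho$ on the kinetic energy $e=\eta^2$.

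Let $X=2\eta\,\partial_x-V'\partial_\eta$. For $\eta\neq0$ this is $2\eta\,\partial_x$ taken at fixed $E$. For a function $f(x,e)$, smooth on $-\infty<e<4J(x)$, define
\begin{equation}
\hat f(x,e)=\frac2\pi\int_0^{\pi/2}f(x,e\sin^2\varphi)\,d\varphi .
\end{equation}
The following identity will be used at every order in $a$.

\begin{lemma}
Let $D(x,E)$ be smooth for $E<E_3$ and satisfy
\begin{equation}\label{D}
\partial_xD(x,E)=\partial_e\hat f\bigl(x,E-V(x)\bigr)\quad\mbox{whenever } V(x)\le E.
\end{equation}
Put
\begin{equation}\label{gB}
g(x)=f(x,0)+V'(x)D\bigl(x,V(x)\bigr),\qquad
B=\frac\eta2\int_0^1\frac{D(x,V+s\eta^2)}{\sqrt{1-s}}\,ds .
\end{equation}
Then, for $V+\eta^2<E_3$, the function $B$ is smooth and odd in $\eta$, and
\begin{equation}\label{XB}
XB=f(x,\eta^2)-g(x).
\end{equation}
\end{lemma}

\begin{proof}
Smoothness and parity are seen from (\ref{gB}). For $e>0$ we have $\hat f=\pi^{-1}\int_0^e f(x,e')[e'(e-e')]^{-1/2}de'$. Abel inversion gives
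\[
\int_0^e\frac{\partial_e\hat f(x,e')}{\sqrt{e-e'}}\,de'=\frac{f(x,e)-f(x,0)}{\sqrt e}.
\]
For $\eta>0$ we can write $2B=\int_{V(x)}^E D(x,E')(E-E')^{-1/2}dE'$. Differentiating at fixed $E$ and using (\ref{D}), we find
\[
2\partial_xB=\frac{-V'D(x,V)+f(x,e)-f(x,0)}{\sqrt e}.
\]
This is (\ref{XB}) for $\eta>0$. Both sides of (\ref{XB}) are smooth and even in $\eta$, so it holds for all $\eta$.
\end{proof}

We apply the lemma to $f=\rho$. In this case
\begin{equation}
\hat\rho(x,e)=\frac{2}{\pi\sqrt{J(x)}}\,K\Bigl(\frac{e}{4J(x)}\Bigr),\qquad
K(z)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-z\sin^2\varphi}},
\end{equation}
and $\partial_e\hat\rho>0$. The function $g$ is the candidate for $\mu$, so it must be positive. With several wells this is not automatic. However, (\ref{D}) leaves $D$ free under the barriers, and this freedom is always sufficient.

\begin{lemma}
For $f=\rho$, equation (\ref{D}) has a smooth solution such that $g=J^{-1/2}+V'D(x,V)>0$ wherever $V<E_3$.
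\end{lemma}

\begin{proof}
Both requirements are preserved by convex combinations with weights depending only on $E$. By a partition of unity, it is enough to construct $D$ for $E$ near a given $E_0<E_3$.

Choose $L$ such that $V>E_3$ for $|x|\ge L$. The function
\[
Y(x,E)=\int_{-L}^x\partial_e\hat\rho\bigl(s,E-V(s)\bigr)\,ds
\]
increases with $x$. Put $A=Y(L,E_0)$ and choose $\delta>0$ with $\delta A<\inf J^{-1/2}$. The points where $V=E_0$ and $V'\le-\delta$ form a compact discrete set. Hence there are finitely many of them, $z_1<\dots<z_r$, possibly none. For small $\sigma>0$ we have $V>E_0$ on every interval $[z_j-2\sigma,z_j)$.

Let $c(x)$ be a smooth function which vanishes far to the left, varies only on the intervals $[z_j-2\sigma,z_j-\sigma]$, and satisfies $c(z_j)=Y(z_j,E_0)$. Put $D=Y-c$. For $E$ near $E_0$ we have $c'=0$ wherever $V\le E$, so (\ref{D}) holds.

Now let $V(x)=E_0$. Then $c(x)=Y(z_j,E_0)$ for the last $z_j\le x$, or $c(x)=0$ if there is no such $z_j$. Therefore $0\le D(x,E_0)\le A$. If $x$ is one of the $z_j$, then $D(x,E_0)=0$. Otherwise $V'(x)>-\delta$, and $V'D\ge-\delta A$. In both cases $g(x)>0$. By compactness, $g(x)>0$ also when $V(x)$ is near $E_0$.
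\end{proof}

With this $D$ we define the mass by
\begin{equation}\label{mass}
M^{-1/2}=\mu=J^{-1/2}+\theta(V)\,V'\,D(x,V).
\end{equation}
The function $\mu$ is a convex combination of $J^{-1/2}$ and $g$, so it is positive. It does not depend on $a$, and $M=J$ outside a compact set.

To obtain the canonical transformation we use Moser's deformation method \cite{Mos}. For $0\le t\le1$ put
\[
\Xi_t(x,\eta)=\int_0^\eta\bigl[(1-t)\rho(x,\eta'^2)+t\mu(x)\bigr]d\eta' .
\]
The integrand is positive, so $(x,\eta)\mapsto(x,\Xi_t)$ is a diffeomorphism of $\{E<E_3\}$ onto an open set of the $(x,\xi)$ plane. On this set we define
\begin{equation}\label{G}
p_t(x,\Xi_t)=V+\eta^2,\qquad
G_t(x,\Xi_t)=\theta(E)\,\eta^3\int_0^1D(x,V+s\eta^2)\sqrt{1-s}\,ds .
\end{equation}
Thus $p_0=h$ and $p_1=p$. Extended by zero, $G_t$ is smooth, compactly supported and odd in $\xi$.

For $\eta>0$ and $E<E_2$, the right-hand side of the formula for $G_t$ equals $\int_V^EB\,dE'$. Since $B$ vanishes at $E'=V$, Lemma 1 gives
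\[
\partial_xG_t\big|_E=\int_0^\eta(\rho-\mu)\,d\eta'=-\partial_t\Xi_t .
\]
On the other hand, $\partial_tp_t=-\partial_\xi p_t\,\partial_t\Xi_t$ and $\{G_t,p_t\}=-\partial_\xi p_t\,\partial_xG_t|_E$. Hence
\begin{equation}
\partial_tp_t+\{G_t,p_t\}=0\qquad\mbox{on }\{p_t<E_2\},
\end{equation}
where parity and continuity cover $\eta\le0$. So $p_t$ is constant along the flow of $G_t$ in this region, forward and backward in $t$. It follows that $\phi_1$ maps $\{h<E_2,\ |\xi|<\pi\}$ onto $\{p<E_2\}$, and that $p\circ\phi_1=h$ there.

\subsection{Effective potential energy}

We now quantize this transformation. By (A) and (B), the symbol of $W_1\Op(h)W_1^*$ has a real expansion in powers of $a^2$, with leading term $p$ on $\{p<E_2\}$. Since $G_t$ is odd in $\xi$, the operator $W_1$ commutes with complex conjugation, as does $\Op(h)$. Hence all terms of the expansion are even in $\xi$.

Suppose that further unitary transformations have preserved these properties and have brought the symbol on $\{p<E_2\}$ to the form
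\begin{equation}\label{ind}
p+\sum_{1\le j<n}a^{2j}U_j(x)+a^{2n}w(x,\xi)+O(a^{2n+2}).
\end{equation}
This is already so for $n=1$. By Whitney's theorem on even functions \cite{Whi}, we can write $\mu(x)\,w(x,\mu\eta)=f(x,\eta^2)$ with $f$ smooth on $\R^2$. We solve (\ref{D}) for this $f$ by integration in $x$ and take $g$ and $B$ from (\ref{gB}). In the coordinates $(x,\eta)$ we have $\{p,\cdot\}=\mu^{-1}X$. Lemma 1 therefore gives, on $\{p<E_2\}$,
\begin{equation}\label{Un}
w-\{p,B\}=U_n(x),\qquad U_n=\theta(V)\,g/\mu .
\end{equation}
Conjugation by the unitary operator $\exp[ia^{2n-1}\Op(\theta(p)B)]$ adds $-a^{2n}\{p,B\}+O(a^{2n+2})$ to (\ref{ind}). It preserves the expansion in $a^2$ by (A), and the parity in $\xi$ because $B$ is odd. This completes the induction. For every $n$ we thus have a unitary operator $W$ such that
\begin{equation}\label{nf}
\bigl(W\Op(h)W^*-H_n\bigr)\Op(\chi)=O(a^{2n+2}),\qquad \chi\in C_0^\infty(\{p<E_2\}).
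\end{equation}

It remains to return from the line to the lattice. Let $\cI$ be the Whittaker--Shannon interpolation. It is an isometry from $\ell^2$ onto the functions in $L^2(\R)$ with momenta $|\xi|\le\pi$. On these functions $\cI^*$ coincides with the sampling map $(\cS\psi)_i=\sqrt a\,\psi(x_i)$, which is bounded on the first Sobolev space uniformly in $a\le1$.

We say that an operator $Q$ with values in $L^2(\R)$ is concentrated on a compact set $\Omega$ if $(1-\Op(\chi))Q=O(a^\infty)$ for every $\chi\in C_0^\infty$ equal to one near $\Omega$. Remainders $O(a^\infty)$ with values in $L^2(\R)$ are understood in every Sobolev norm.

\begin{lemma}
Let $\Pi$ be the spectral projection of $H$ on $(-\infty,E_1]$. Its rank is $O(1/a)$, and $\cI\Pi$ is concentrated on $\Omega_0=\{h\le E_1,\ |\xi|<\pi\}$. For $\chi\in C_0^\infty(\R\times(-\pi,\pi))$,
\begin{equation}\label{lat}
(\cI\cI^*-1)\Op(\chi)=O(a^\infty),\qquad
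\bigl(\cI H\cI^*-\Op(h)\bigr)\Op(\chi)=O(a^\infty).
\end{equation}
Formula (\ref{trace}) holds for $H$, with $q=h$, $w=0$ and integration over $|\xi|<\pi$.
\end{lemma}

\begin{proof}
Up to $O(a^\infty)$, the operators $\Op(\chi)$ and $\Op(h)\Op(\chi)$ produce only momenta in $(-\pi,\pi)$. Together with the exact identity $\cS\,\Op(h)=H\cS$, this gives (\ref{lat}).

Let $\tilde\chi$ be the $2\pi$-periodic extension of $\chi$ in $\xi$. The support of $\tilde\chi-\chi$ is separated from $|\xi|\le\pi$, so $\Op(\tilde\chi)\cI=\Op(\chi)\cI+O(a^\infty)$. Applying $\cI\cS$ to this relation, we get
\begin{equation}\label{chi}
\cI\,\Op_L(\tilde\chi)=\Op(\chi)\,\cI+O(a^\infty).
\end{equation}

By (\ref{per}), restriction to the lattice respects products, and $\|\Op_L(b)\|\le\sum_r\sup|b_r|$. It therefore respects resolvents and, by the Helffer--Sj\"ostrand formula \cite{DS}, smooth functions of operators. So $F(H)$ is the restriction of $F(\Op(h))$, whose periodic symbol is described in (C). Let $\chi=1$ near $\Omega_0$. Take $F=1$ on the spectrum up to $E_1$, and $F=0$ slightly above $E_1$. Then $\Pi=F(H)\Pi$ gives
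\[
\Pi=\Op_L(\tilde\chi)\Pi+O(a^\infty).
\]
With (\ref{chi}) this proves the concentration. It also bounds the rank, because the squared Hilbert--Schmidt norm of $\Op_L(\tilde\chi)$ is $O(1/a)$.

These arguments apply with any energy below $E_3$ in place of $E_1$. Hence $\mathrm{Tr}\,F(H)=\mathrm{Tr}[\Op_L(\tilde\chi)F(H)]+O(a^\infty)$ for a suitable $\chi$. Finally, $\mathrm{Tr}\,\Op_L(b)=\sum_ib_0(x_i)$, and Poisson summation replaces this sum by $(2\pi a)^{-1}\iint b\,dx\,d\xi$ with error $O(a^\infty)$.
\end{proof}

Let $\Pi_n$ be the spectral projection of $H_n$ on $(-\infty,E_1]$. By (C), it is concentrated on $\Omega_1=\{p\le E_1\}=\phi_1(\Omega_0)$. The factors of $W$ other than $W_1$ are pseudodifferential operators and preserve concentration. So by (B), $W\cI\Pi$ is concentrated on $\Omega_1$, and $W^*\Pi_n$ on $\Omega_0$. For the isometry $\cW=W\cI$, relations (\ref{nf}) and (\ref{lat}) now give
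\begin{gather*}
(H_n\cW-\cW H)\Pi=O(a^{2n+2}),\\
(H\cW^*-\cW^*H_n)\Pi_n=O(a^{2n+2}),\qquad(\cW\cW^*-1)\Pi_n=O(a^\infty).
\end{gather*}
If $\lambda_l(H)\le E_1$, we use the images under $\cW$ of the first $l+1$ eigenvectors as trial functions. The first line and the min--max principle give $\lambda_l(H_n)\le\lambda_l(H)+Ca^{2n+2}$, with $C$ independent of $l$. If $\lambda_l(H_n)\le E_1$, the second line gives the same inequality with $H$ and $H_n$ exchanged. Since $E_*<E_1$, we have proved our main result.

\begin{theorem}
Assume (\ref{window}) and let $M$ be given by (\ref{mass}). There are real functions $U_1,U_2,\ldots\in C_0^\infty(\R)$, independent of $a$, with the following property. For every $n\ge0$ there is a constant $C_n$ such that, for all small $a$,
\begin{equation}
|\lambda_l(H)-\lambda_l(H_n)|\le C_na^{2n+2}
\end{equation}
whenever one of these two levels is at most $E_*$. Moreover, there is an isometry $\cW:\ell^2\to L^2(\R)$ such that
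\begin{equation}\label{dyn}
\bigl\|\exp(-itH_n)\cW\psi-\cW\exp(-itH)\psi\bigr\|\le C_n|t|\,a^{2n+2}\|\psi\|
\end{equation}
for all $t$ and every superposition $\psi$ of eigenstates of $H$ with energies at most $E_*$.
\end{theorem}

Estimate (\ref{dyn}) follows from the bound on $(H_n\cW-\cW H)\Pi$ by Duhamel's formula. Note that $\cW$ is not plain interpolation, so observables have to be transformed together with the states. The top of the spectrum is treated by applying the theorem to $-H$.

The proof also covers real hopping of finite range, with symbol $h=\epsilon-2\sum_rJ_r(x)\cos r\xi$. Suppose that $\partial_\xi h>0$ for $0<\xi<\pi$ and $\inf_x\partial_\xi^2h(x,0)>0$, and take $h(x,0)$ and $h(x,\pi)$ as the band edges. Then $\eta=\pm\sqrt{h-V}$ is again a smooth coordinate, and $\rho(x,0)$ replaces $J^{-1/2}$. The only other property of the dispersion used above is $\partial_e\rho>0$, in Lemma 2. If it holds for $V+\eta^2\le E_3$, we continue $\rho$ outside this region with $\partial_e\rho>0$, and Theorem 1 follows as before.

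\subsection{Explicit form for a single well}

Suppose that $(x-x_0)V'(x)\ge0$ wherever $V<E_3$. Then we may take $D=\int_{x_0}^x\partial_e\hat\rho(s,E-V(s))\,ds$, because this choice gives $V'D\ge0$. For $V\le E_2$, formula (\ref{mass}) becomes
\begin{equation}\label{ell}
\frac1{\sqrt{M(x)}}=\frac2\pi\,\frac{d}{dx}\int_{x_0}^xK\Bigl(\frac{V(x)-V(s)}{4J(s)}\Bigr)\frac{ds}{\sqrt{J(s)}} .
\end{equation}
The mass $1/M$ is at least $1/J$, and it depends on the whole profile between $x_0$ and $x$.

We call the well nondegenerate if $x_0$ is the only critical point in $\{V\le E_3\}$ and $v=V''(x_0)>0$. From $\hat\rho=J^{-1/2}(1+e/(16J)+\dots)$ we then find
\begin{equation}\label{MJ}
M-J=-\frac v8(x-x_0)^2+O(|x-x_0|^3).
\end{equation}

Let us calculate $U_1$ for such a well. We write both symbols in the coordinates $(x,\eta)$ and put $f=\rho\,\Delta(h)-\mu\,\Delta(p)$. Explicitly,
\begin{align}\label{f}
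f(x,e)={}&\frac{(V''+eJ''/J)(2J-e)-(J'/J)^2\,e\,(4J-e)}{\sqrt{J-e/4}}\nonumber\\
&-\frac{2MV''+e\,(2M''-4M'^2/M)}{\sqrt M}.
\end{align}
For this $f$, Lemma 1 holds with $g=V'R$, where
\begin{equation}\label{R}
R(x)=2V''\,\frac{\sqrt J-\sqrt M}{V'}+\int_{x_0}^x\partial_e\hat f\bigl(s,V(x)-V(s)\bigr)\,ds .
\end{equation}
The function $R$ is smooth by (\ref{MJ}).

The construction of $H_1$ does not involve $E_*$ and $E_1$, so Theorem 1 holds up to any energy below $E_2$. There are $O(1/a)$ such levels. Hence $a[\mathrm{Tr}\,F(H)-\mathrm{Tr}\,F(H_1)]=O(a^4)$ for $F\in C_0^\infty(-\infty,E_2)$. Comparing the terms of order $a^2$ in (\ref{trace}), we obtain
\begin{align*}
24\iint F'(E)\,\mu U_1\,dx\,d\eta&=-\iint F''(E)f\,dx\,d\eta\\
&=-\iint F''(E)V'R\,dx\,d\eta=\iint F'(E)R'\,dx\,d\eta .
\end{align*}
The second equality holds because $X$ is divergence free and $XE=0$.

Put $u=\mu U_1-R'/24$. Since $F$ is arbitrary, $\int_{V<E}u\,(E-V)^{-1/2}dx=0$ for $E<E_2$. By Abel inversion, $\int_{V<E}u\,dx=0$. So $\int_{x_0}^xu\,ds$ takes equal values at the two turning points of each energy. It is therefore an even function of the smooth coordinate $\pm\sqrt{V-V(x_0)}$, and by Whitney's theorem it equals $\Phi(V)$ with $\Phi$ smooth. Thus $u=V'\Phi'(V)$.

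Lemma 1, with zero in place of $f$ and with $D=-\Phi'(E)$, shows that $u/\mu$ has the form $\{p,B\}$ on $\{p<E_2\}$. One more conjugation of the type used after (\ref{Un}) removes this term from $U_1$, and otherwise changes the symbol only at order $a^4$. We arrive at the following result.

\begin{theorem}
For a nondegenerate well, Theorem 1 holds with $M$ and $U_1$ given on $\{V\le E_2\}$ by (\ref{ell}) and by
\begin{equation}\label{U1}
U_1=\frac1{24}\sqrt M\,R',
\end{equation}
where $R$ is defined in (\ref{f}) and (\ref{R}). In particular, the explicit Hamiltonian $H_1$ gives all levels up to $E_*$ with error $O(a^4)$.
\end{theorem}

These formulas can be checked independently. Take $J=1$ and $V=4x^2$ in the window. Expansion in power series shows that, for $f=(1-e/4)^{-b}$,
\[
\int_0^x\partial_e\hat f(s,4x^2-4s^2)\,ds=\frac{(1-x^2)^{-b}-1}{8x}.
\]
Using $b=\pm1/2$, we get $M=1-x^2$, $R'=6x^2M^{-3/2}$ and $U_1=x^2/(4M)$. The unitary change of variable $x=\sin y$ then turns $H_1$ into $-a^2d^2/dy^2+4\sin^2y$. The chain with this quadratic potential is, in the momentum representation, exactly $-4a^2d^2/d\xi^2+4\sin^2(\xi/2)$. The two expressions coincide for $\xi=2y$.

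\subsection{The role of ordering}

For $\alpha+\beta+\gamma=1$, the von Roos kinetic energy is
\begin{align}\label{T}
T_{\alpha\gamma}[M]&=-\frac{a^2}2\Bigl(M^\alpha\frac d{dx}M^\beta\frac d{dx}M^\gamma+M^\gamma\frac d{dx}M^\beta\frac d{dx}M^\alpha\Bigr)\nonumber\\
&=\Op(M\xi^2)+a^2\Bigl[\Bigl(\frac14-\frac{\alpha+\gamma}2\Bigr)M''+\alpha\gamma\frac{M'^2}M\Bigr].
\end{align}
This is the identity used in \cite{TV} to move the ordering into the potential energy. Hamiltonian (\ref{Hn}) has $\alpha=0$, $\gamma=1/2$, the ordering of Li and Kuhn \cite{LK}.

On an interval where $V$ is constant and below $E_2$, the operator $H_1$ constructed for Theorem 1 reduces to the Hamiltonian of \cite{TV}. Indeed, $M=J$ there by (\ref{mass}). The coefficient $w_t$ of $a^2$ in the symbol of $W_t\Op(h)W_t^*$ satisfies
\[
\partial_tw_t+\{G_t,w_t\}=-\{G_t,p_t\}_3,\qquad w_0=0 .
\]
Since $G_t=O(\xi^3)$, at $\xi=0$ the Poisson bracket vanishes and the right-hand side is a multiple of $V'''$. So $w_1(x,0)=0$ on the interval, and (\ref{gB}), (\ref{Un}) give $U_1=0$.

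When the band edge varies, the choice of the mass matters more than the choice of the ordering.

\begin{theorem}
Assume (\ref{window}) and fix any $\alpha$ and $\gamma$.

(i) Let $H'=T_{\alpha\gamma}[J]+V+a^2U$, where $U$ is any real function bounded with all derivatives. Then the largest error $|\lambda_l(H)-\lambda_l(H')|$ among the levels $\lambda_l(H)\le E_*$ stays bounded away from zero as $a\to0$. For a nondegenerate well and fixed $l$,
\begin{equation}\label{err}
\lambda_l(H)-\lambda_l(H')=a^2\Bigl[c-\frac{v}{16}\,l(l+1)\Bigr]+o(a^2),
\end{equation}
where $c$ does not depend on $l$.

(ii) For a nondegenerate well there are real functions $M_j\in C_0^\infty(\R)$ and real constants $c_j$ such that Theorem 1 holds, for every $n$, with $H_n$ replaced by
\begin{equation}\label{bare}
T_{\alpha\gamma}\Bigl[M+\sum_{j=1}^na^{2j}M_j\Bigr]+V(x)+\sum_{j=1}^na^{2j}c_j .
\end{equation}
\end{theorem}

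\begin{proof}
(i) For $\xi\ne0$ we have $4\sin^2(\xi/2)<\xi^2$. Hence, for some $\delta>0$, the area of $\{h\le E_*,\ |\xi|<\pi\}$ exceeds that of $\{J\xi^2+V\le E_*+\delta\}$. By the leading term of (\ref{trace}), these areas determine the numbers of levels as $a\to0$. So for small $a$ there is an $l$ with $\lambda_l(H)\le E_*$ and $\lambda_l(H')>E_*+\delta$.

To prove (\ref{err}), we replace $H$ by $H_1$ using Theorem 1. The low levels of the second order operators $H_1$ and $H'$ have asymptotic expansions given by perturbation theory around the oscillator $J(x_0)\xi^2+v(x-x_0)^2/2$, with $x-x_0$ and $\xi$ counted as $\sqrt a$ \cite{DS,Sim}. By (\ref{MJ}) and (\ref{T}), their symbols first differ at order $a^2$. The difference is $-v(x-x_0)^2\xi^2/8$ plus a constant times $a^2$. In the $l$-th oscillator state the mean value of $\Op((x-x_0)^2\xi^2)$ is $a^2(l^2+l+1/2)/2$. This gives (\ref{err}).

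(ii) We repeat the induction (\ref{ind}). Suppose that on $\{p<E_2\}$ the transformed symbol equals that of (\ref{bare}) at step $n-1$, plus $a^{2n}w+O(a^{2n+2})$ with $w$ even in $\xi$. As in (\ref{Un}), we reduce $w$ to a function $U(x)$. Since the well is nondegenerate, $U=c_n+V'r$ on $\{V\le E_2\}$, with $c_n=U(x_0)$ and $r\in C_0^\infty(\R)$. Then
\[
U+\{p,r\xi\}=c_n+M_n\xi^2,\qquad M_n=2Mr'-M'r .
\]
So a further conjugation, with $B=-r\xi$, replaces $U$ by $c_n+M_n\xi^2$. Adding $a^{2n}M_n$ to the inverse mass changes the last term of (\ref{T}) only at order $a^{2n+2}$. This completes the induction.
\end{proof}

\section{Conclusions}

We have shown that the bound states of a smoothly graded tight-binding chain in the window (\ref{window}) are described, to every order in the lattice constant, by the second order Hamiltonian (\ref{Hn}). This holds for any smooth confining profile, including energies at the tops of barriers. At leading order the nonparabolicity of the band is absorbed in one positive, energy independent mass. For a nondegenerate well this mass is given by (\ref{ell}), and the potential (\ref{U1}) brings the error down to $O(a^4)$. With the mass inverse to the hopping integral, the error is of order one over the window and of order $a^2$ for the lowest levels.

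The latter error is as large as the ordering terms. By (\ref{err}), neither a choice of ordering nor a potential of order $a^2$ can remove it. Conversely, in a nondegenerate well every von Roos ordering gives all level spacings to all orders, with the bare band edge as potential energy, once the mass is adjusted. Level spacings therefore cannot select an ordering, to any power of $a$, unless the mass is known independently.

Our estimates are asymptotic in $a$ and do not resolve exponentially small tunnel splittings. Scattering states, abrupt interfaces, several bands and higher dimensions are not covered.

\end{document}
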